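# The sample complexity of identity testing for multidimensional histograms

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that, in every fixed dimension $d$, testing identity of $k$-histograms at $L_1$ distance $\varepsilon$ has sample complexity
$$\Theta_d\big(\sqrt{k}\,(\log k)^{(d-1)/2}/\varepsilon^2\big).$$
The best previous upper bound, due to Diakonikolas, Kane and Peebles, was $O_d(\sqrt k\,\log^{5d/2}(k/\varepsilon)/\varepsilon^2)$. Our tester is efficient and robust to misspecification, and its sample bound holds for an arbitrary reference density.

We also address their open problem on the regime $k=\mathrm{poly}(d)$, where we determine the complexity up to one factor of $\log k$. The dependence on $k$ changes from $k^{1/2+o(1)}$ to $k^{1-o(1)}$ at $d=\Theta(\log k)$.

## 1. Introduction

A *box* is a nonempty product of intervals $[a_i,b_i)$. A *$k$-histogram* is a probability density on $[0,1)^d$ that is constant on each part of some partition of the cube into at most $k$ boxes.

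Let $n^*(k,d,\varepsilon)$ be the least $n$ with the following property. For every known $k$-histogram $p$, some test uses $n$ samples from an unknown $k$-histogram $q$ and distinguishes $q=p$ from $\|q-p\|_1\ge\varepsilon$ with probability at least $2/3$.

Throughout, $k\ge2$, $d\ge1$, $0<\varepsilon\le1$, and $\log$ is to base 2. Implied constants are absolute unless a subscript indicates otherwise.

### Previous results

Diakonikolas, Kane and Nikishkin [DKN15] proved that $n^*(k,1,\varepsilon)=\Theta(\sqrt k/\varepsilon^2)$. For $d\ge2$, Diakonikolas, Kane and Peebles [DKP19] proved
$$n^*(k,d,\varepsilon)=O\big(2^{d/2}\sqrt k\,\log^{5d/2}(dk/\varepsilon)/\varepsilon^2\big).$$
Their tester also works when $q$ is only $\varepsilon/10$-close to a $k$-histogram.

They state a lower bound of $(\sqrt k/\varepsilon^2)\,\Omega(\log k/d)^{d-1}$, which is also quoted in [DKL24]. **That statement needs a correction.** Their proof arrives at $\Omega(\sqrt{kn/2^d}/\varepsilon^2)$, where $n=O_d(\log^{d-1}k)$ is the number of regions in their construction. The square root on $n$ is lost in the last substitution. Their argument therefore proves $\Omega_d(\sqrt k\,(\log k)^{(d-1)/2}/\varepsilon^2)$. Theorem 1 shows that the larger stated bound is false for every fixed $d\ge2$.

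For large $d$, the known upper bound was $\widetilde O(kd/\varepsilon^2)$, obtained by learning $q$ (see [DLS18, DKP19]). The regime $k=\mathrm{poly}(d)$, including $k<d$, is posed as an open problem in [DKP19].

Later work treats closeness testing of two unknown distributions [DKL24] and identity testing for the subclass of decision-tree distributions [BDF26]. To my knowledge, the bounds above on $n^*$ have not been improved.

### New results

**Theorem 1.** *Let $L=1+(\ln k)/d$. There are absolute constants $c_1,c_2>0$ such that, for all $k,d,\varepsilon$,*
$$c_1^d\,\frac{\sqrt{kL^{d-1}}}{\varepsilon^2}\ \le\ n^*(k,d,\varepsilon)\ \le\ c_2^d\,\frac{\sqrt{kL^{d-1}}}{\varepsilon^2}.$$
*The upper bound holds in a stronger form. For an arbitrary known density $p$, the tester*

- *accepts with probability at least $0.9$ if $q=p$;*
- *rejects with probability at least $0.9$ if $\|q-p\|_1\ge\varepsilon$ and $\|q-\tilde q\|_1\le\varepsilon/10$ for some $k$-histogram $\tilde q$.*

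*For fixed $d$ and an explicit $k$-histogram $p$, it uses $\mathrm{poly}(k,1/\varepsilon,\log\|p\|_\infty)$ arithmetic operations.*

For fixed $d$ this is tight up to a constant factor, in $k$ and $\varepsilon$ simultaneously. In the plane, the factor $\log^5(k/\varepsilon)$ becomes $\sqrt{\log k}$. The upper bound is the new part. The lower bound is essentially the corrected bound of [DKP19], and we include a short proof.

**Theorem 2.**

*(a) For all $k,d,\varepsilon$, we have $n^*=O\big((k\log d+k\log^2k)/\varepsilon^2\big)$.*

*(b) If $d\ge4\log k$, then $n^*\ge k^{1-1/\log(d/\log k)}/(8\varepsilon^2)$.*

*(c) If $k\le d^a$ for a positive integer $a$, then $n^*=\Omega_a(k\log d/\varepsilon^2)$.*

All our lower bounds hold with $p$ uniform. We do not claim that the test in (a) is computationally efficient. Together the theorems give the following picture.

| Regime | $\varepsilon^2\,n^*(k,d,\varepsilon)$ |
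|---|---|
| $d$ fixed | $\Theta_d(\sqrt k\,(\log k)^{(d-1)/2})$ |
| $d=o(\log k)$ | $k^{1/2+o(1)}$ |
| $d=\omega(\log k)$ and $\log d=k^{o(1)}$ | $k^{1\pm o(1)}$ |
| $k\le d^a$ | between $\Omega_a(k\log d)$ and $O_a(k\log d\log k)$ |
| $\log d\ge\log^2k$ | $\Theta(k\log d)$ |

The upper bounds also hold on $[m]^d$, by spreading each point uniformly over a cube of side $1/m$.

### Method

From [DKP19] we take the ideas of decomposing boxes dyadically and of splitting a cell according to the value of $p$. Along the last axis we use several scales, as in [DKN15].

The main difference is in the first $d-1$ coordinates. There we use ordinary dyadic boxes, not adapted to $p$, and we measure the tube above each box by the *medians* of $p$ on its slices. For every $p$, these sizes satisfy the same packing inequality as for the uniform density (Lemma 5). Cells in tubes of different shapes are also nearly orthogonal (Lemma 7). One weighted quadratic statistic can therefore use all shapes at once, at a cost of only the square root of their effective number.

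Theorem 2(a) rests on a separate fact: a partition into $k$ boxes can be described by $O(k\log k)$ intervals, whatever the dimension.

## 2. A kernel test

We use a standard quadratic statistic (compare [GBRSS12, CDVV14]), together with a second statistic that controls its variance.

**Lemma 3.** *Let $\xi_1,\dots,\xi_n$ be i.i.d. bounded random vectors with mean $v$. Put*
$$s^2=\mathbb E\langle\xi_1,\xi_2\rangle^2=\|\mathbb E\,\xi_1\xi_1^{\mathsf T}\|_F^2,\qquad U=\binom n2^{-1}\sum_{i<j}\langle\xi_i,\xi_j\rangle .$$
*If $t>0$, $t\ge\|v\|^2$ and $n\ge\max(2,2000s/t)$, then $|U-\|v\|^2|<t/2$ with probability at least $0.99$.*

*Proof.* We have $\mathbb EU=\|v\|^2$ and $\mathbb E\langle\xi_1,v\rangle^2\le s\|v\|^2$. Terms with disjoint index pairs are independent, so
$$\operatorname{Var}U\le\binom n2^{-1}\big(2(n-2)s\|v\|^2+s^2\big)\le\frac{4st}{n}+\frac{4s^2}{n^2}.$$
Apply Chebyshev's inequality. ∎

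For a map $\Phi$ into a Euclidean space and a distribution $q$, write $\sigma_q=\|\mathbb E_q\Phi\Phi^{\mathsf T}\|_F$.

**Lemma 4.** *Suppose $\|\Phi\|^2\le M$ everywhere, $\sigma_p\le\sigma_0$, and $\tau>0$. There is a test using $O(1+\sigma_0/\tau+\sqrt{M/\tau})$ samples that accepts with probability at least $0.98$ if $q=p$, and rejects with probability at least $0.99$ if $\|\mathbb E_q\Phi-\mathbb E_p\Phi\|^2\ge\tau$.*

*Proof.* Put $\sigma=\max(\sigma_0,\sqrt{M\tau})$ and $n=2+\lceil62000\,\sigma/\tau\rceil$. Draw $X_1,\dots,X_n$ from $q$, and generate $Y_1,\dots,Y_n$ from $p$.

Let $U$ be the statistic of Lemma 3 for $\xi_i=\Phi(X_i)-\Phi(Y_i)$, and let $V$ be the statistic for $\xi_i=\Phi(X_i)\otimes\Phi(X_i)$. Reject if $U\ge\tau/2$ or $V>100\sigma^2$.

For $U$, the inequality $\xi\xi^{\mathsf T}\preceq2\Phi(X)\Phi(X)^{\mathsf T}+2\Phi(Y)\Phi(Y)^{\mathsf T}$ gives $s\le2\sigma_q+2\sigma_p$. The statistic $V$ is the average of $\langle\Phi(X_i),\Phi(X_j)\rangle^2$. It is nonnegative, has mean $\sigma_q^2$, and has $s\le M\sigma_q$.

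If $q=p$, Markov's inequality for $V$ and Lemma 3 for $U$ with $t=\tau$ bound the rejection probability by $0.02$. Under the alternative there are two cases.

- If $\sigma_q^2\ge200\sigma^2$, apply Lemma 3 to $V$ with $t=\sigma_q^2$. Here $s/t\le M/\sigma\le\sigma/\tau$, so $V>100\sigma^2$ with probability at least $0.99$.
- Otherwise $U$ has $s\le31\sigma$. Lemma 3 with $t=\|\mathbb E_q\Phi-\mathbb E_p\Phi\|^2$ gives $U>\tau/2$ with probability at least $0.99$. ∎

## 3. Tubes and their packing inequality

Fix a Borel density $p$. Write points as $(x,y)\in[0,1)^{d-1}\times[0,1)$, and write $|S|$ for the volume of a measurable set $S$.

A *base* is a product $B$ of $d-1$ dyadic intervals. Its *shape* is the vector $\mathbf s$ for which its sides have lengths $2^{-s_i}$. When $d=1$ there is one base, a point of volume 1.

Let $m_B(y)$ be the lower median of $p(\cdot,y)$ on $B$. Each of the conditions $p\le m_B(y)$ and $p\ge m_B(y)$ then holds on at least half of the slice $B\times\{y\}$. Define
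$$T_B=\{(x,y):x\in B,\ p(x,y)\le m_B(y)\},\qquad\mu_B(I)=|B|\int_Im_B(y)\,dy,\qquad a_B=\mu_B([0,1)).$$

Let $e_B$ equal $1$ on $T_B$, equal $m_B(y)/p(x,y)$ on the rest of the tube $B\times[0,1)$, and vanish outside the tube. Then $0\le e_B\le1$, and $e_Bp=\min(p,m_B)$ on the tube. Consequently
$$\tfrac12\mu_B(I)\le\int_{B\times I}e_Bp\le\mu_B(I),\qquad\mu_B(I)\le2p(B\times I),\qquad p(T_B)\le a_B.\tag{1}$$

The set $T_B$ contains at least half of each slice, and it is the part where $p$ is smallest. Hence, for every constant $c$,
$$\int_{B\times I}(c-p)_+\le2\int_{B\times I}e_B\,(c-p)_+.\tag{2}$$

**Lemma 5.** *For $0<\theta\le1$,*
$$\sum_Ba_B^{1+\theta}\le A:=16\,(12/\theta)^{d-1}.$$

The one-dimensional estimate in the proof is of a kind familiar from $m$-term Haar approximation [Tem98, Woj00].

*Proof.* For a dyadic interval $I$, let $\chi_I=|I|^{-1/2}\mathbf 1_I$. We first show that every nonnegative $\psi\in L^2[0,1)$ satisfies
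$$\sum_I\langle\psi,\chi_I\rangle^{2+2\theta}\le(12/\theta)\,\|\psi\|_2^{2+2\theta}.\tag{3}$$

Assume $\|\psi\|_2=1$. An interval has at most one ancestor $j$ generations above it, and the corresponding inner product is $2^{-j/2}$. So any $n$ distinct dyadic intervals satisfy
$$\Big\|\sum\chi_I\Big\|_2^2\le n\Big(1+2\sum_{j\ge1}2^{-j/2}\Big)\le6n.$$
If all of them have $\langle\psi,\chi_I\rangle^2>t$, then $n\sqrt t\le\sqrt{6n}$, so $n\le6/t$. Since $\langle\psi,\chi_I\rangle\le1$, the left side of (3) is at most $\int_0^1(1+\theta)t^\theta(6/t)\,dt\le12/\theta$.

Next let $g\ge0$ be a square-integrable function of several variables, and put $g_I=\int\chi_I(x_1)g(x_1,\cdot)\,dx_1$. Minkowski's inequality gives $\|g_I\|_2\le\langle\psi,\chi_I\rangle$, where $\psi(x_1)=\|g(x_1,\cdot)\|_2$. By (3),
$$\sum_I\|g_I\|_2^{2+2\theta}\le(12/\theta)\|g\|_2^{2+2\theta}.$$

Apply this $d-1$ times, starting from $g=\sqrt p$. We obtain $\sum_B\|g_B\|_2^{2+2\theta}\le(12/\theta)^{d-1}$, where
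$$g_B(y)=|B|^{-1/2}\int_B\sqrt{p(x,y)}\,dx\ \ge\ \tfrac12\sqrt{|B|\,m_B(y)}.$$
Thus $a_B\le4\|g_B\|_2^2$, and the lemma follows. ∎

## 4. The tester

**Parameters.** Put $\theta=1/(5L)\le1/5$ and $\kappa=32^{d-1}k$, and take $A$ from Lemma 5. Let $\ell$ be the least integer with
$$\beta:=2^{-3\ell/4}\le\varepsilon/1000,$$
so that $\beta>\varepsilon/2000$. For $0\le j\le\ell$, put $\nu_j=2^{-j}/\kappa$ and $w_j=2^{j/4}$. Finally, put
$$N=\kappa2^{\ell/4},\qquad n_0=\lceil2000\sqrt N/\beta\rceil,\qquad u=(100n_0^2A)^{-1/(1-\theta)},\qquad\Lambda=1000Au^{-\theta}/\beta.$$
Note that $N\nu_\ell=\beta$. We will often use $\sum_{j\ge0}2^{-j/4}<6.3$.

**Active bases and alarm sets.** A *slab* is a set $\{x_i\in I\}$, where $i<d$ and $I$ is dyadic of length $2^{-h}$. Choose the integer $h\ge0$ so that every slab has $p$-mass at most $1/(100dn_0^2)$.

A base is *shallow* if all its sides have length at least $2^{-h}$. It is *active* if it is shallow and $a_B\ge u$. There are finitely many active bases.

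The *alarm sets* are the slabs and the sets $T_B$ with $B$ shallow but inactive. For every inactive base $B$, the set $T_B$ lies inside an alarm set. By (1) and Lemma 5,
$$\sum_{S\text{ alarm}}p(S)^2\le\frac1{100n_0^2}+u^{1-\theta}A=\frac1{50n_0^2}.\tag{4}$$

**The high-overlap set.** Let $W=\{\sum_{B\text{ active}}e_B>\Lambda\}$. By (1) and Lemma 5, $\sum_{B\text{ active}}\int e_Bp\le Au^{-\theta}$. Markov's inequality gives
$$p(W)\le\beta/1000.\tag{5}$$

**Cells.** For an active base $B$, the function $F_B(y)=\mu_B([0,y))$ is continuous and nondecreasing. Define nested intervals
$$I^B_{j,i}=\{y\in[0,1):\ i\nu_j\le F_B(y)<(i+1)\nu_j\},\qquad0\le j\le\ell,\quad i\ge0.$$
Call $I^B_{j,i}$ *full* if $(i+1)\nu_j\le a_B$.

The *cells of level $j$* are the boxes $C=B\times I^B_{j,i}$, where we require the interval to be full if $j<\ell$, and nonempty if $j=\ell$. Cells are distinguished by their indices $(B,j,i)$. Write $w_C=w_j$ and $\mu_C=\mu_B(I^B_{j,i})$. Then $\mu_C\le\nu_j$, with equality for full cells.

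**Features.** For a cell $C$ with base $B$, put
$$\bar p_C=\frac{\int_Ce_Bp}{\int_Ce_B},\qquad\phi_C^-=e_B\mathbf 1_{C\cap\{p<\bar p_C\}},\qquad\phi_C^+=e_B\mathbf 1_{C\cap\{p\ge\bar p_C\}}.$$
The feature map is
$$\Phi=\mathbf 1_{W^c}\cdot\big(\sqrt{w_C}\,\phi_C^\pm\big)_{C,\pm}.$$
A point lies in at most one cell of each base and level, so
$$\|\Phi\|^2\le\Lambda\sum_{j\le\ell}w_j\le M:=7\beta^{-1/3}\Lambda.\tag{6}$$

**Algorithm.**

1. Draw $\lceil5/\beta\rceil$ samples. Reject if one lies in $W$.
2. Draw $n_0$ samples. Reject if two lie in a common alarm set.
3. Return the answer of the test of Lemma 4, run with $\Phi$, $M$, and
$$\sigma_0^2=56\cdot6^{d-1}A\kappa^{\theta-1},\qquad\tau=\beta^2/(2\kappa).$$

## 5. Proof of the upper bound in Theorem 1

### 5.1 One cell

Define the seminorm $\delta_C(f)=|\int\phi_C^-f|+|\int\phi_C^+f|$. It satisfies
$$\Big|\int_Ce_Bf\Big|\le\delta_C(f)\le\int_C|f|.$$

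**Lemma 6.** *Let $C$ be a full cell, let $c\ge0$ be a constant, and put $t=\min(1,4c|C|/\mu_C)$. Then*
$$\int_C(c-p)_+\le4t\,\delta_C(c-p).$$

*Proof.* We drop subscripts and write $\delta=\delta_C(c-p)$.

If $t<1$, then (1) gives $\delta\ge\int_Ce(p-c)\ge\mu_C/2-\mu_C/4$. Hence $t\delta\ge c|C|\ge\int_C(c-p)_+$.

If $t=1$, then by (2) it suffices to show $\int_Ce(c-p)_+\le2\delta$. When $c\le\bar p$,
$$\int_Ce(c-p)_+\le\int\phi^-(\bar p-p)=\int\phi^+(p-\bar p)\le\int\phi^+(p-c)\le\delta.$$
When $c>\bar p$,
$$\int_Ce(c-p)_+\le\int\phi^-(c-p)+(c-\bar p)\int_Ce=\int\phi^-(c-p)+\int_Ce(c-p)\le2\delta.\qquad∎$$

### 5.2 The noise

**Lemma 7.** $\sigma_p\le\sigma_0$.

*Proof.* For cells $C,C'$ with bases $B,B'$, put $\Gamma(C,C')=\int_{C\cap C'}e_Be_{B'}p$. The four integrals $\int_{W^c}\phi_C^\pm\phi_{C'}^\pm p$ are nonnegative and sum to at most $\Gamma(C,C')$. Therefore
$$\sigma_p^2\le\sum_{C,C'}w_Cw_{C'}\Gamma(C,C')^2.$$

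Since $e_Bp\le m_B$, we have $\Gamma(C,C')\le\mu_C|B\cap B'|/|B|$, and symmetrically for $C'$. If the bases have shapes $\mathbf s,\mathbf s'$, the geometric mean of these two bounds gives
$$\Gamma(C,C')\le2^{-\|\mathbf s-\mathbf s'\|_1/2}\sqrt{\mu_C\mu_{C'}}.$$

The cells $C'$ of a given shape and level are disjoint, so their values $\Gamma(C,C')$ sum to at most $\int_Ce_Bp\le\mu_C$. Thus, for fixed $C$,
$$\sum_{C'}w_{C'}\Gamma(C,C')^2\le\mu_C^{3/2}\sum_{\mathbf s'}2^{-\|\mathbf s-\mathbf s'\|_1/2}\sum_jw_j\sqrt{\nu_j}\le7\cdot6^{d-1}\kappa^{-1/2}\mu_C^{3/2}.$$
Using $w_C(\kappa\mu_C)^{1/4}\le1$, we obtain
$$\sigma_p^2\le7\cdot6^{d-1}\kappa^{-1}\sum_C\mu_C(\kappa\mu_C)^{1/4}.$$

Fix an active base $B$ and put $\rho=\min(1,\kappa a_B)$. At each level, the values $\mu_C$ for this base sum to at most $a_B$. Level $\ell$ therefore contributes at most $a_B\rho^{1/4}$ to the last sum. A level $j<\ell$ occurs only if $2^{-j}\le\rho$, and it then contributes at most $a_B2^{-j/4}$.

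The total contribution of $B$ is at most $8a_B\rho^{1/4}\le8\kappa^\theta a_B^{1+\theta}$, because $\theta\le1/4$. Now apply Lemma 5. ∎

If $q=p$, then Steps 1 and 2 each reject with probability at most $0.01$, by (5) and (4) respectively. Step 3 rejects with probability at most $0.02$, by (6) and Lemmas 4 and 7. This proves completeness.

### 5.3 The signal

Suppose $\|q-p\|_1\ge\varepsilon$ and $\|q-\tilde q\|_1\le\varepsilon/10$, where $\tilde q$ is a $k$-histogram with boxes $R_i$. Then
$$\int(\tilde q-p)_+=\tfrac12\|\tilde q-p\|_1\ge0.45\,\varepsilon.\tag{7}$$

**Pieces.** Up to a null set, an interval $I$ is the disjoint union of its maximal dyadic subintervals $I'$. There are at most two of each length, so $\sum(|I'|/|I|)^{1/4}<13$.

Decompose the first $d-1$ sides of each $R_i$ in this way. Up to a null set, this partitions the cube into *pieces* $P=B\times J$, where $B$ is a base, $J$ is an interval, and $\tilde q$ is constant on $P$. Since $\sum_i\tilde q(R_i)^{1/4}\le k^{3/4}$ and $13<32^{3/4}$,
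$$\sum_P(\kappa\tilde q(P))^{1/4}\le\kappa^{1/4}13^{d-1}k^{3/4}\le\kappa.\tag{8}$$

Call $P$ *heavy* if $\tilde q(P)\ge\nu_\ell$, and *light* otherwise. By (8), there are at most $N$ heavy pieces, and the light pieces have total $\tilde q$-mass at most $2^{-3\ell/4}=\beta$.

**Cases caught by Steps 1 and 2.** If $q(W)>\beta$, then Step 1 rejects with probability at least $1-\exp(-5)>0.99$.

Let $S_1,S_2,\dots$ be the sets $P\cap T_B$, where $P=B\times J$ ranges over the heavy pieces with inactive base. Let $Z$ be their union. There are at most $N$ of these sets, they are disjoint, and each lies inside an alarm set.

If $q(Z)>\beta$, apply Lemma 3 to $\xi=(\mathbf 1_{S_i}(X))_i$ with $t=\|v\|^2$. Here $s=\|v\|\ge\beta/\sqrt N$, so $n_0\ge2000s/t$. With probability at least $0.99$ we have $U>0$, in which case Step 2 rejects.

Soundness now follows from Lemma 4 and the next lemma.

**Lemma 8.** *If $q(W)\le\beta$ and $q(Z)\le\beta$, then $\Delta:=\|\mathbb E_q\Phi-\mathbb E_p\Phi\|^2\ge\tau$.*

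*Proof.* Put $f=(q-p)\mathbf 1_{W^c}$ and $G=|\tilde q-q|+(p+q)\mathbf 1_W$. Then
$$p+f\ge0,\qquad|\tilde q-p-f|\le G,\qquad\int G\le0.1\varepsilon+2\beta,\qquad\sum_Cw_C\delta_C(f)^2\le2\Delta.\tag{9}$$

Consider a heavy piece $P=B\times[y_0,y_1)$ with active base. Put $i_0=\lfloor F_B(y_0)/\nu_\ell\rfloor$ and $i_1=\lfloor F_B(y_1)/\nu_\ell\rfloor$. The intervals $I^B_{\ell,i}$ with $i_0<i<i_1$ are full and lie in $[y_0,y_1)$.

Merge these intervals into maximal dyadic blocks of level at least 0, and call the resulting full cells the *inner cells* of $P$. There are at most two at each level $j\ge1$. By (1), there are at most $2\kappa p(P)$ at level 0.

The rest of $P$ lies in at most two level-$\ell$ cells with base $B$, those with indices $i_0$ and $i_1$. We call them its *end cells*.

Let $\mathcal I$ and $\mathcal E$ be the sets of all inner cells and all end cells. There are at most $2N$ end cells. For $C\in\mathcal E$, let $E_C$ be the union of the sets $P\cap C$ over the pieces $P$ that have $C$ as an end cell.

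We bound the integral in (7) over four disjoint regions.

1. *Light pieces* contribute at most $\beta$.

2. *Heavy pieces with inactive base* contribute at most $2\tilde q(Z)\le2\beta+2\int_ZG$, because $T_B$ contains at least half of each slice.

3. *The set $E_C$* is a union of slices $B\times\{y\}$, and $\tilde q$ is constant on each slice. Its contribution is at most
$$\tilde q(E_C)\le2\int_{E_C}e_B\tilde q\le2\int_Ce_B(p+f)+2\int_{E_C}G\le2\nu_\ell+2\delta_C(f)+2\int_{E_C}G.$$
The middle inequality uses $p+f\ge0$. The terms $2\nu_\ell$ sum to at most $4\beta$.

4. *An inner cell $C$* contributes at most $4t_C\delta_C(f)+4\int_CG$, where $t_C=\min(1,4\tilde q(C)/\mu_C)$. This follows from Lemma 6 and (9).

Put $\Sigma=\sum_{\mathcal E}\delta_C(f)+\sum_{\mathcal I}t_C\delta_C(f)$. The integrals of $G$ above are over disjoint sets, so
$$0.45\varepsilon\le7\beta+4(0.1\varepsilon+2\beta)+4\Sigma.$$
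Since $\varepsilon\ge1000\beta$, it follows that $\Sigma\ge8\beta$.

We now bound $\Sigma$ from above. For the end cells,
$$\sum_{\mathcal E}w_C^{-1}\le2N2^{-\ell/4}=2\kappa.$$

For the inner cells, fix a piece $P$ and put $b=4\kappa\tilde q(P)$. Its inner cells of level $j$ have $t_C\le\min(1,b2^j)$. Splitting the following sum at $b2^j=1$ gives
$$\sum_j\min(1,b2^j)^2\,2^{-j/4}\le b^{1/4}\Big(\frac1{1-2^{-1/4}}+\frac1{1-2^{-7/4}}\Big)\le8b^{1/4}.$$
By (8),
$$\sum_{\mathcal I}t_C^2/w_C\le\sum_P\Big(2\kappa p(P)+16\,(4\kappa\tilde q(P))^{1/4}\Big)\le25\kappa.$$

Apply Cauchy–Schwarz to each of the two sums in $\Sigma$, and use (9):
$$8\beta\le\Sigma\le\sqrt{2\Delta}\,\big(\sqrt{2\kappa}+5\sqrt\kappa\big)\le10\sqrt{\kappa\Delta}.$$
Hence $\Delta\ge\beta^2/(2\kappa)=\tau$. ∎

### 5.4 Samples and running time

We have $n_0^2=O(\kappa\beta^{-7/3})$, so Steps 1 and 2 use $O(\sqrt\kappa/\beta^2)$ samples. Since $\theta/(1-\theta)\le\min(2\theta,1/4)$,
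$$u^{-\theta}=O\big((\kappa A)^{2\theta}\beta^{-7/12}\big),\qquad M=O\big(A(\kappa A)^{2\theta}\beta^{-23/12}\big).$$
As $23/12<2$, both $\sqrt{M/\tau}$ and $\sigma_0/\tau$ are
$$O\big(6^{d/2}(\kappa A)^{1/2+\theta}/\beta^2\big).$$
Our choice $\theta=1/(5L)$ gives $k^\theta\le\exp(d/5)$, and $\theta^{-\theta}\le2$ always holds. So $(\kappa A)^\theta=2^{O(d)}$ and $\kappa A=2^{O(d)}kL^{d-1}$. The total number of samples is $2^{O(d)}\sqrt{kL^{d-1}}/\varepsilon^2$.

Now let $d$ be fixed and let $p$ be an explicit $k$-histogram. We can take $h=O(\log(dn_0\|p\|_\infty))$. Each point lies above at most $(h+1)^{d-1}$ shallow bases, and only bases below sample points need to be examined.

For each such base, $m_B$ is a step function with at most $2k+1$ steps. We can therefore compute $m_B$, $a_B$, the cells containing the point and their values $\bar p_C$ with $\mathrm{poly}(k,\ell)$ operations. These data determine the alarm sets containing the point, its membership in $W$, and the nonzero coordinates of $\Phi$. The test of Lemma 4 needs only inner products of these sparse vectors. This completes the proof of the upper bound. ∎

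## 6. Lower bounds

We use the chi-squared mixture method, as in [Pan08]. The idea of choosing a pattern independently in each region is from [DKP19].

**Lemma 9.** *Let $f_1,\dots,f_D:[0,1)^d\to\{\pm1\}$ be orthonormal and have mean zero. Suppose each is piecewise constant on a partition into at most $b\le k$ boxes. With $t=\lfloor k/b\rfloor$,*
$$n^*(k,d,\varepsilon)\ge\frac t{\varepsilon^2}\ln\Big(1+\sqrt{\frac D{2t}}\Big).$$

*Proof.* Let $p=1$, and cut the cube into $t$ congruent boxes. On each box independently, let $q$ be a rescaled copy of $1\pm\varepsilon f_i$, with the sign and the index chosen uniformly. Then $q$ is a $k$-histogram and $\|q-p\|_1=\varepsilon$.

For two independent draws $q,q'$, we have $\int qq'=1+(\varepsilon^2/t)\sum_{j\le t}\zeta_j$. The $\zeta_j$ are independent, equal each of $\pm1$ with probability $1/(2D)$, and are zero otherwise. The chi-squared divergence of $\mathbb E\,q^{\otimes n}$ from $p^{\otimes n}$ therefore satisfies
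$$1+\chi^2=\mathbb E\Big(\int qq'\Big)^n\le\mathbb E\exp\Big(\frac{n\varepsilon^2}t\sum_j\zeta_j\Big)\le\exp\Big(\frac tD\big(\cosh(n\varepsilon^2/t)-1\big)\Big).$$

A successful test forces total variation distance at least $1/3$, hence $\chi^2\ge4/9$. Since $\ln(13/9)>1/3$, this gives $\cosh(n\varepsilon^2/t)\ge1+D/(3t)$. Finally, use $\operatorname{arccosh}(1+x)\ge\ln(1+\sqrt{2x})$. ∎

We apply the lemma to *Walsh functions*, the $\pm1$ parities of nonempty finite sets of binary digits of the coordinates. They are orthonormal and have mean zero. If the last digit used in coordinate $i$ is digit $r_i$ (with $r_i=0$ if none is used), the function is piecewise constant on a grid of $2^{\sum r_i}$ boxes.

**The lower bound in Theorem 1.** When $D\le t$, Lemma 9 gives $n^*=\Omega(\sqrt{tD}/\varepsilon^2)$. Put $r=\lfloor(\log k)/3\rfloor$.

If $r<d$, then $L<4$, and it suffices to take $D=1$ and $b=2$.

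If $r\ge d$, use all Walsh functions with every $r_i\ge1$ and $\sum r_i=r$. Then $b=2^r$ and $D=\binom{r-1}{d-1}2^{r-d}\le4^r\le t$. Also $L\le6r/d$. Hence
$$tD\ge2^{-d-1}k\,(r/d)^{d-1}\ge2^{-d-1}k\,(L/6)^{d-1}.\qquad∎$$

For Theorem 2, use parities of the first digits of $r$ distinct coordinates. Then $b=2^r$ and $D=\binom dr\ge(d/r)^r$.

**Theorem 2(b).** Take $r=\lceil\log k/\log(d/\log k)\rceil$. The hypothesis gives $1\le r\le\log k\le d$. Thus $D\ge(d/\log k)^r\ge k\ge t$, and
$$t\ge k2^{-r-1}\ge\tfrac14k^{1-1/\log(d/\log k)}.$$
Lemma 9 gives $n^*\ge t/(2\varepsilon^2)$. ∎

**Theorem 2(c).** If $k\ge2^{a+1}$ and $d\ge a+1$, take $r=a+1$. Then $t=\Omega_a(k)$ and $D/t\ge d/r^r$. Otherwise $k$ is bounded in terms of $a$, and we take $r=1$. In both cases Lemma 9 gives $\Omega_a(k\log d/\varepsilon^2)$. ∎

## 7. The upper bound in high dimension

Fix a partition of $R_0=[0,1)^d$ into at most $k$ boxes. A box *uses* coordinate $i$ if its $i$-th side is not $[0,1)$. The next lemma is the version for boxes of Tarsi's lemma on minimally unsatisfiable formulas [AL86].

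**Lemma 10.** *Fewer than $k$ coordinates are used by the boxes of the partition.*

*Proof.* For a subfamily $\mathcal F$, let $\mathrm{co}(\mathcal F)$ be the set of coordinates that its boxes use. Choose $\mathcal F$ to maximize $\#\mathcal F-\#\mathrm{co}(\mathcal F)$. By maximality and Hall's theorem, the boxes outside $\mathcal F$ can be matched to distinct coordinates that they use and that lie outside $\mathrm{co}(\mathcal F)$.

If $\mathcal F$ is not the whole partition, take a point outside $\bigcup\mathcal F$. Change each matched coordinate so that the point avoids the box matched to it. The resulting point lies in no box, a contradiction.

So the whole partition is the unique maximizer. Comparing it with $\mathcal F=\emptyset$ proves the claim. ∎

**Lemma 11.** *The boxes can be listed as $R_1,R_2,\dots$ so that each $R_i$ differs from some $R_j$ with $0\le j<i$ in at most $2\log k$ sides.*

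*Proof.* To a box $R=\prod[a_i,b_i)$ associate the signed measure $\omega_R=\bigotimes_i(\delta_{a_i}-\delta_{b_i})$ on its corners, where $\delta_a$ is the point mass at $a$. Its distribution function is $\mathbf 1_R$. Hence the measures of the boxes in the partition sum to $\omega_{R_0}$, and no nonempty subfamily has sum zero.

Any nonzero sum $\omega$ of such measures has at least $2^d$ atoms. Indeed, $\omega$ has total mass zero on every axis-parallel line, so each of the $d$ such lines through an atom contains another atom. A nonempty finite set with this property has at least $2^d$ points, by induction: it meets at least two hyperplanes perpendicular to the last axis, and each of these sections has the same property in dimension $d-1$.

Suppose $R_0,\dots,R_{i-1}$ have been listed and some boxes remain. Then
$$\sum_{R\text{ remaining}}\omega_R=\omega_{R_0}-\sum_{1\le j<i}\omega_{R_j}.$$
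This measure has at least $2^d$ atoms, and each atom is a corner of both a remaining box and a listed box. There are at most $k^2$ such pairs of boxes, so some pair shares at least $2^d/k^2$ corners.

Two boxes that differ in $r$ sides share at most $2^{d-r}$ corners. This pair therefore differs in at most $2\log k$ sides. Take its remaining box as $R_i$. ∎

**Proof of Theorem 2(a).** Let $\mathcal A$ be the class of sets $\{f>g\}$, where $f$ and $g$ are $k$-histograms. We bound its VC dimension.

Fix $v$ points. A partition, listed as in Lemma 11, labels each point by the index of its box. The labelling is determined by the following choices:

- a list of $k$ coordinates, with repetition allowed, that includes all used coordinates (Lemma 10);
- for each box, the earlier box given by Lemma 11;
- for each box, at most $2\log k$ changed sides, each specified by a coordinate from the list and the positions of its two endpoints among the $v$ points.

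The number of labellings is therefore at most
$$H=d^k\,k^k\,\big(k(v+1)^2\big)^{2k\log k}.$$

The trace of $\{f>g\}$ on the points is determined by two labellings and the weak order of at most $2k$ density values. If the points are shattered, then $2^v\le H^2(2k)^{2k}$. Thus
$$v=O\big(k\log d+k\log k\cdot\log(k(v+1))\big).$$
If the first term dominates, then $v=O(k\log d)$. If the second dominates, then $v=O(k\log^2k)$. So $\mathcal A$ has VC dimension $V=O(k\log d+k\log^2k)$.

The VC inequality [DL01, Chapters 3–4] states that the empirical measure $\hat q_n$ of $n$ samples satisfies
$$\mathbb E\sup_{S\in\mathcal A}|\hat q_n(S)-q(S)|=O\big(\sqrt{V/n}\big).$$
For a suitable $n=O(V/\varepsilon^2)$, the supremum is less than $\varepsilon/4$ with probability at least $2/3$.

Reject if $\sup_{S\in\mathcal A}|\hat q_n(S)-p(S)|\ge\varepsilon/4$. On the event above, this test accepts when $q=p$. It rejects when $\|q-p\|_1\ge\varepsilon$, because $S=\{q>p\}$ belongs to $\mathcal A$ and $q(S)-p(S)\ge\varepsilon/2$. ∎

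## 8. What remains open

Theorem 1 leaves a factor $2^{O(d)}$, so we do not determine the exponent of $k$ when $d=\Theta(\log k)$. We also do not know whether the term $k\log^2k$ in Theorem 2(a) can be replaced by $k\log k$. That would make the bound tight whenever $k\le d^{O(1)}$.
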